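\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hZ}{\hat Z}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vect}{\mathcal Vec}
\newcommand{\Rex}{\mathcal Rex}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
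\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Short Proof of Excision for Categories of Boundary Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{KT}, Kirillov and Tham prove that the categories of boundary values of
the Turaev--Viro and Crane--Yetter theories satisfy excision: the category of a
glued manifold is the center of the category of the cut manifold. Here we give
a short, self-contained proof. Cutting graphs yields a universal property, and
the Yoneda lemma turns it into excision. We also give a direct proof of their
result on modular categories.
\end{abstract}
\maketitle

\section{Introduction}

Factorization homology \cite{AF} builds an invariant $\int_X\cA$ of an
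$n$-manifold $X$ out of an algebraic object $\cA$ attached to the ball. It is
defined as a colimit, so one would like to have a concrete model for it.
Kirillov and Tham \cite{KT} provide one in two cases:
\begin{enumerate}
\item $n=1$, with a spherical fusion category $\cA$ (Turaev--Viro theory);
\item $n=2$, with a premodular category $\cA$ (Crane--Yetter theory).
\end{enumerate}
The model is the Karoubi envelope $Z(X)$ of the category of $\cA$-colored
graphs in the cylinder over $X$. Their main theorem says that if $X'$ is
obtained by cutting $X$ along a hypersurface $P$, then
\begin{equation}\label{e:main}
Z(X)\simeq\cZ_{Z(P\times I)}\bigl(Z(X')\bigr),
\end{equation}
where the right side is the center of a bimodule category.

The proof in \cite{KT} compares both sides with a third category, the
horizontal trace. The comparison with the center uses an explicit induction
functor, its adjunctions and a family of projectors. Since $Z(S^1\times I)$ need
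be neither fusion nor spherical, these require a graphical calculus for pivotal
multifusion categories.

Several other proofs of parts of the theorem are known. Gluing formulas for
skeins go back to Walker \cite{Wa}. Cooke \cite{Co} identifies the skein category
of a union of two surfaces with a relative tensor product given by generators
and relations. Brown and Ha\"ioun \cite{BH} compare skein categories with
factorization homology directly, and gluing of skein modules is proved in
\cite{BH,RST,MW}. To get from these results to the Karoubi envelope, one also
needs a semisimplicity theorem. Ara\'ujo, Guu and Hudson \cite{AGH} shorten this
step for a separating cut by means of a universal property, but they quote the
existence and semisimplicity of balanced tensor products from work of Douglas,
Schommer-Pries and Snyder.

The purpose of this note is to prove \eqref{e:main} (Theorem~\ref{t:main})
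without any of these tools. There are three steps.
\begin{itemize}
\item Cutting a graph along a wall shows that functors out of $Z(X)$ are the same
as balanced functors out of $Z(X')$.
\item For presheaves, the Yoneda lemma turns this statement into \eqref{e:main},
provided that $Z(X)$ and $Z(X')$ are semisimple.
\item Semisimplicity of $Z(X)$ does not refer to $P$, so it may be checked using
any cut we like. We cut $X$ into balls and apply Maschke's argument once.
\end{itemize}
The last step is the main saving. For the given $P$, we only need to know that
$Z(P\times I)$ is pivotal. No horizontal trace, induction functor or multifusion
category appears, and there is no induction over gluings. Besides elementary
differential topology and category theory, the proof uses two quoted facts: the
evaluation of graphs in a ball, and the nonvanishing of the dimension of a fusion
category. The identification $Z(X)\simeq\int_X\cA$ then follows as in \cite{KT}.
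Section~\ref{s:modular}, which is independent of excision, proves the other
principal result of \cite{KT}: for modular $\cA$, the category of a connected
surface depends only on the number of its boundary circles.

The contribution lies in the arrangement, and the individual devices have
precedents. Cutting along a movable wall is used in \cite{Wa,KT}. For a separating
cut of a surface, Theorem~\ref{t:universal} is equivalent to Cooke's theorem, and
our formula for extending a balanced functor parallels \cite[Lemma 2.16]{AGH}.
Hardiman \cite{Ha} uses the Yoneda lemma in the same way for the circle.
Averaging over simple objects is the standard method for Drinfeld centers
\cite{Mu}. Lemma~\ref{l:fragment} is the classical fragmentation lemma \cite{PS}.
We prove all of these in the form in which we need them.

\subsection*{Notation and conventions}
Manifolds are smooth, oriented, and diffeomorphic to interiors of compact
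manifolds. An $n$-manifold with boundary is replaced by its interior. We put
$I=(-1,1)$.

Categories and functors are linear over an algebraically closed field $\kk$ of
characteristic $0$, and $\Vect$ is the category of finite-dimensional vector
spaces. A \emph{presheaf} on $\cB$ is a functor $\cB^{op}\to\Vect$, and presheaves
form a category $\PSh(\cB)$. If $\cB$ is finite semisimple, the Yoneda embedding
$\cB\to\PSh(\cB)$ is an equivalence: $H$ is represented by
$\bigoplus_xH(x)\otimes x$, the sum being over simple objects.

We write $\Kar(\cB)$ for the completion of $\cB$ under finite direct sums and
retracts, and call a category \emph{Karoubian} if it is complete in this sense.
Functors from $\cB$ to a Karoubian category, and their natural transformations,
extend essentially uniquely to $\Kar(\cB)$. The same holds in several variables.

Tensor products and module actions are written by juxtaposition, and composition
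is written $\circ$. An object also stands for its identity morphism.
Associativity, unit and pivotal isomorphisms are omitted. In a pivotal category
the duality morphisms are $\coev_a\colon\one\to a^*a$ and
$\ev_a\colon aa^*\to\one$. In a spherical fusion category, $i$ and $j$ run over
representatives of the simple objects, $d_i\neq0$ is the dimension of $i$, and
$\cD=\sum_id_i^2$. We have $\cD\ne0$ by \cite[Theorem 2.3]{ENO}.

\section{Factorization homology}

In this section, we record the one fact about factorization homology that we
need. It is used only in Corollary~\ref{c:fh}. Let $\Rex$ be the $(2,1)$-category
of essentially small finitely cocomplete categories and right exact functors.

\begin{theorem}[{\cite{AF}; see \cite[Theorem 2.5 and Section 3]{BBJ}}]\label{t:AF}
Let $H$ be a symmetric monoidal functor from $n$-manifolds, embeddings and
isotopies to $\Rex$. Suppose that for each collar gluing
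$X=X_1\cup_{P\times I}X_2$, the category $H(X)$ is the balanced tensor product
$H(X_1)\boxtimes_{H(P\times I)}H(X_2)$ via the natural functor. Then $H$ is
factorization homology with coefficients in its restriction to disks.
\end{theorem}

\section{Bimodule categories, balanced functors, and center}

In this section, $\cC$ is a pivotal category and $\cM$ is a $\cC$-bimodule
category.

\begin{definition}
The \emph{center} $\cZ_\cC(\cM)$ consists of objects $z\in\cM$ equipped with
natural isomorphisms $\gamma_a\colon az\to za$, $a\in\cC$, such that
$\gamma_{ab}=(\gamma_ab)\circ(a\gamma_b)$. Its morphisms are the morphisms of
$\cM$ that commute with $\gamma$.
\end{definition}

\begin{definition}
A \emph{balanced functor} is a functor $F\colon\cM\to\cE$ equipped with natural
isomorphisms $\beta_{m,a}\colon F(ma)\to F(am)$ such that
\begin{equation}\label{e:bal}
\beta_{m,ab}=\beta_{bm,a}\circ\beta_{ma,b}.
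\end{equation}
Balanced functors and natural transformations commuting with $\beta$ form a
category $\Bal_\cC(\cM,\cE)$. A \emph{balanced presheaf} is a presheaf that is
balanced as a functor $\cM\to\Vect^{op}$.
\end{definition}

If $\cM=\cM_1\boxtimes\cM_2$ for a right module $\cM_1$ and a left module $\cM_2$,
these are the usual balanced bilinear functors. By definition,
$\cM_1\boxtimes_\cC\cM_2$ is the target of the universal right exact one.

\begin{lemma}\label{l:K}
For a balanced functor $(F,\beta)$, put
\[
K_{a,m}=\beta_{ma^*,a}\circ F(m\,\coev_a)\colon F(m)\to F(ama^*).
\]
Then $K_{a,m}$ is natural in $m$, and
\begin{enumerate}
\item $K_{\one,m}=\id$ and $K_{b,ama^*}\circ K_{a,m}=K_{ba,m}$;
\item $F(gma^*)\circ K_{a,m}=F(bmg^*)\circ K_{b,m}$ for every $g\colon a\to b$;
\item $\beta_{m,a}=F(am\,\ev_a)\circ K_{a,ma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e:bal}, $\beta_{m,\one}$ is an invertible idempotent, hence the
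identity. In the remaining formulas, use naturality to move each $\beta$ to the
left of the composite, and in (1) merge the two by \eqref{e:bal}. The three claims
then reduce to
\[
(a^*\coev_b\,a)\circ\coev_a=\coev_{ba},\qquad
(a^*g)\circ\coev_a=(g^*b)\circ\coev_b,\qquad
(\ev_a\,a)\circ(a\,\coev_a)=\id_a,
\]
which hold in any pivotal category.
\end{proof}

\begin{lemma}\label{l:yoneda}
If $\cM$ is finite semisimple, then $z\mapsto\Hom(-,z)$ is an equivalence from
$\cZ_\cC(\cM)$ to the category of balanced presheaves on $\cM$.
\end{lemma}
\begin{proof}
Every presheaf is representable. A balancing on $\Hom(-,z)$ consists of natural
isomorphisms
\[
\Hom(m,a^*z)=\Hom(am,z)\longrightarrow\Hom(ma,z)=\Hom(m,za^*).
\]
By the Yoneda lemma, these are the same as natural isomorphisms
$\gamma_{a^*}\colon a^*z\to za^*$. Condition \eqref{e:bal} becomes
$\gamma_{b^*a^*}=(\gamma_{b^*}a^*)\circ(b^*\gamma_{a^*})$, and a morphism commutes
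with $\beta$ exactly when it commutes with $\gamma$.
\end{proof}

The last lemma of this section is a version of Maschke's theorem.

\begin{lemma}\label{l:maschke}
Let $\cC$ be spherical fusion. If a morphism $p\colon w\to z$ of $\cZ_\cC(\cM)$
has a right inverse in $\cM$, then it has one in $\cZ_\cC(\cM)$.
\end{lemma}
\begin{proof}
For $f\colon z\to w$ in $\cM$, put
$f_a=\gamma_a^{-1}\circ(fa)\circ\gamma_a\colon az\to aw$. This is natural in $a$,
and $f$ belongs to the center if and only if $f_a=af$ for all $a$. Define
\[
\bar f=\cD^{-1}\sum_id_i\tr_i(f_i),
\]
where $\tr_i$ is the partial trace over the left factor $i$. Multiplicativity of
$\gamma$ gives $(\tr_if_i)_b=\tr_i(f_{ib})$. By the sliding identity
(Lemma~\ref{l:slide} in the Appendix),
\[
(\bar f)_b=\cD^{-1}\sum_id_i\tr_i(f_{ib})=b\bar f,
\]
so $\bar f$ belongs to the center. If $p\circ f=\id$, then $(ip)\circ f_i=\id$,
and so $p\circ\bar f=\cD^{-1}\sum_id_i^2\,\id=\id$.
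\end{proof}

\section{Colored graphs and categories of boundary values}

In this section, we recall the construction of $Z(X)$. From now on, either $n=1$
and $\cA$ is spherical fusion, or $n=2$ and $\cA$ is premodular.

A \emph{graph} in an $(n+1)$-manifold is a finite embedded graph, framed if $n=2$,
whose edges are colored by objects of $\cA$ and whose vertices are colored by
morphisms. A graph transverse to the boundary of an embedded closed ball $D$ has
an evaluation $\langle\Gamma\rangle_D$ in a morphism space of $\cA$, invariant
under isotopy inside $D$ \cite{RT,Ki}. A linear combination $\sum c_k\Gamma_k$ is
\emph{null in $D$} if the $\Gamma_k$ agree outside $D$ and
$\sum c_k\langle\Gamma_k\rangle_D=0$.

\begin{definition}
Let $X$ be an $n$-manifold. An object of $\hZ(X)$ is a finite set of points of
$X$, framed if $n=2$, colored by objects of $\cA$. The space $\Hom(m,m')$ is
spanned by the graphs in $X\times\R$ which, outside a compact set, consist of
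vertical rays over $m$ at the top and over $m'$ at the bottom, modulo null
combinations. Composition is stacking. The \emph{category of boundary values} is
$Z(X)=\Kar(\hZ(X))$.
\end{definition}

All isotopies below are ambient, compactly supported, and start at the identity.

\begin{lemma}\label{l:fragment}
Given an open cover of a manifold, the final map of any isotopy is a composite of
final maps of isotopies each supported in one member of the cover.
\end{lemma}
\begin{proof}
Let $v_\tau$ be the vector field generating the isotopy $\varphi_\tau$. Choose
functions $\rho_1,\dots,\rho_r\ge0$ with sum $1$ on the support of $v$, where
$\rho_k$ has compact support in a member $U_k$ of the cover. Let $\psi^k_\tau$ be
the flow of $(\rho_1+\dots+\rho_k)v_\tau$, so that $\psi^0=\id$ and
$\psi^r=\varphi$. Fix a compact neighborhood $N_k\subset U_k$ of the support of
$\rho_k$. The flows have bounded speed, so for a short time a point outside $N_k$
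has the same trajectory under $\psi^{k-1}$ and $\psi^k$. Thus, for small $\tau$,
the isotopy $(\psi^{k-1}_\tau)^{-1}\circ\psi^k_\tau$ is supported in $U_k$, and
the composite of these is $\varphi_\tau$. The time allowed is uniform in the
starting moment, so it remains to subdivide the time interval.
\end{proof}

Taking a cover by balls, we see that isotopic graphs define the same morphism.

\begin{remark}
In \cite{KT} the graphs lie in $X\times[0,1]$, and balls may touch the boundary.
Attaching vertical rays (and rounding corners) takes those graphs and relations
to ours, compressing $\R$ takes ours to theirs, and the two operations are
inverse up to isotopy. For $X\neq\varnothing$, splitting idempotents already
produces all direct sums. So $Z(X)$ is the category defined there.
\end{remark}

Embeddings of $n$-manifolds induce functors, and isotopies induce natural
isomorphisms. Disjoint union goes to $\boxtimes$, and evaluation in a large ball
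gives $Z(\R^n)\simeq\cA$.

Let $P$ be an $(n-1)$-manifold, and let $(x,t)$ be the last two coordinates on
$P\times I\times\R$. Placing objects side by side along $I$ makes $\hZ(P\times I)$
monoidal. Its constraints come from increasing reparametrizations of $x$. These
form a convex set, so the isomorphisms they induce are canonical, and we omit
them.

The half-turn of the $(x,t)$-plane takes an object $a$ to its mirror image $a^*$
with dual colors, and a morphism $g\colon a\to b$ to a morphism
$g^*\colon b^*\to a^*$. Nested caps and cups define $\coev_a$ and $\ev_a$.
Isotopies of the $(x,t)$-plane show that these satisfy the zigzag identities, are
compatible with products, and make $g^*$ both the left and the right transpose of
$g$. Hence $\hZ(P\times I)$ and $Z(P\times I)$ are pivotal. For $P=\R^{n-1}$ we
recover the pivotal category $\cA$.

\section{Excision}

In this section, we prove the main theorem. Let $P\times I\subset X$ be an open
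embedding such that $P\times J$ is closed in $X$ for every compact $J\subset I$,
and put $X'=X\setminus(P\times0)$. (In \cite{KT}, $P\times I$ is the preimage of an
interval under a map $X\to S^1$, and the two collars of $X'$ overlap in $X$.
Shortening the collars gives our $X'$.)

The category $\hZ(X')$ is a $\hZ(P\times I)$-bimodule. To form $amb$, push $m$ away
from $P\times0$, then insert $a$ just to the right of $P\times0$ and $b$ just to
the left. The inclusion $\iota\colon\hZ(X')\to\hZ(X)$ is balanced by the
isomorphisms $\sigma_{m,a}\colon ma\to am$ that carry $a$ across $P\times0$. It is
essentially surjective, so we may assume that $\hZ(X)$ has the same objects as
$\hZ(X')$. We write
\[
\kappa_{a,m}\colon m\to ama^*
\]
for the morphisms that Lemma~\ref{l:K} assigns to $(\iota,\sigma)$. Thus
$\kappa_{a,m}$ is the identity of $m$ together with nested arches, colored by $a$,
that straddle $P\times0$.

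\subsection{Cutting a graph}
Fix objects $m,m'$ and $0<\eps<1$ such that neither object has a point in
$P\times[-\eps,\eps]$. For $|s|<\eps$, call $W_s=P\times s\times\R$ a \emph{wall}.
It is \emph{regular} for a graph $\Gamma\colon m\to m'$ if it contains no vertex
and is transverse to the edges. By Sard's theorem, almost every wall is regular.
A regular wall meets $\Gamma$ in finitely many points. Reading the edges from left
to right and identifying the $t$-axis with $I$, we regard these points as an
object $a_s\in\hZ(P\times I)$.

Cut $\Gamma$ along $W_s$. By reparametrizing $x$ within $(-\eps,\eps)$, pull the
two sides back to $x\le-\eps/2$ and $x\ge\eps/2$. On each side of $x=0$, lead the
loose ends to the top along nested curves in the $(x,t)$-plane, keeping the
$P$-coordinate fixed. This gives a morphism
\[
\Gamma_s\colon a_s\,m\,a_s^*\to m'\qquad\text{in }\hZ(X').
\]
The choices made affect it only by isotopy and by the omitted reparametrizations.

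\begin{lemma}\label{l:cut}
Let $W_s$ and $W_{s'}$ be regular for $\Gamma$, with $s<s'$.
\begin{enumerate}
\item We have $\Gamma=\Gamma_s\circ\kappa_{a_s,m}$ in $\hZ(X)$. Conversely, for a
graph $f\colon ama^*\to m'$ in $X'\times\R$, cutting $f\circ\kappa_{a,m}$ along
$W_0$ returns $a$ and $f$.
\item There are morphisms $g\colon a_s\to a_{s'}$ in $\hZ(P\times I)$ and
$h\colon a_{s'}\,m\,a_s^*\to m'$ in $\hZ(X')$ such that
\[
\Gamma_s=h\circ(g\,m\,a_s^*),\qquad\Gamma_{s'}=h\circ(a_{s'}\,m\,g^*).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Pull the strands that cross the wall upward:
\[
\begin{tikzpicture}[baseline=0.6cm,scale=0.8]
\fill[black!12] (-2,0) rectangle (-1,1.4);
\fill[black!12] (1,0) rectangle (2,1.4);
\draw[dotted] (0,-0.2) -- (0,2.6);
\draw (-1,0.4) -- (1,0.4);
\draw (-1,0.9) -- (1,0.9);
\node at (-2.4,0.7) {$\Gamma$};
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[baseline=0.6cm,scale=0.8]
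\fill[black!12] (-2,0) rectangle (-1,1.4);
\fill[black!12] (1,0) rectangle (2,1.4);
\draw[dotted] (0,-0.2) -- (0,2.6);
\draw (-1,0.4) to[out=0,in=-90] (-0.3,1.7) arc (180:0:0.3)
      to[out=-90,in=180] (1,0.4);
\draw (-1,0.9) to[out=0,in=-90] (-0.65,1.7) arc (180:0:0.65)
      to[out=-90,in=180] (1,0.9);
\draw[dashed] (-2,1.7) -- (2,1.7);
\node at (2.7,2.15) {$\kappa_{a_s,m}$};
\node at (2.5,0.7) {$\Gamma_s$};
\end{tikzpicture}
\]
Conversely, if the arches are cut at their summits and the ends are led upward,
they straighten to vertical strands.

(2) Let $g$ be the part of $\Gamma$ between the two walls, turned clockwise through
a right angle. Let $h$ be the rest of $\Gamma$, with its loose ends led to the
top. In $\Gamma_s$ the middle part lies on the right of the cut. Pushing it up
along the nested curves turns it clockwise, so it becomes $g$. In $\Gamma_{s'}$ it
lies on the left. Pushing it up turns it counterclockwise, so it becomes the
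half-turn $g^*$ of $g$.
\end{proof}

\begin{theorem}\label{t:universal}
For every category $\cE$, restriction along $(\iota,\sigma)$ is an equivalence
\[
\Fun(\hZ(X),\cE)\longrightarrow\Bal_{\hZ(P\times I)}(\hZ(X'),\cE).
\]
\end{theorem}
\begin{proof}
A natural transformation between restrictions that commutes with $\sigma$ also
commutes with $\kappa$. By Lemma~\ref{l:cut}(1), it commutes with every graph. So
restriction is fully faithful.

Let $(F,\beta)$ be a balanced functor. We extend it by $\Phi(m)=F(m)$ and
\[
\Phi(\Gamma)=F(\Gamma_s)\circ K_{a_s,m}.
\]
By Lemma~\ref{l:cut}(2) and Lemma~\ref{l:K}(2), this is the same for all regular
walls.

We check that $\Phi$ vanishes on null combinations. Choose disjoint closed
intervals $J_1,J_2\subset(-\eps,\eps)$ of positive length, and let $U_k$ be the
complement of $P\times J_k\times\R$. The open sets $U_1,U_2$ cover $X\times\R$. If
we cut along a regular wall $W_s$ with $s\in J_k$, then an isotopy or a null
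combination supported in $U_k$ becomes an isotopy or a null combination in
$X'\times\R$, so $\Phi$ respects it. By Lemma~\ref{l:fragment}, $\Phi$ is invariant
under all isotopies. Any ball can be shrunk by an isotopy into $U_1$ or $U_2$, so
$\Phi$ vanishes on all null combinations.

By Lemma~\ref{l:cut}(1), $\Phi(f\circ\kappa_{a,m})=F(f)\circ K_{a,m}$ for all $a$
and $f$, and such morphisms span. By naturality and Lemma~\ref{l:K}(1),
\[
(f'\circ\kappa_{b,m'})\circ(f\circ\kappa_{a,m})=f'\circ(bfb^*)\circ\kappa_{ba,m},
\]
and the same formula holds with $F$ and $K$. So $\Phi$ is a functor. Taking
$a=\one$ gives $\Phi\circ\iota=F$, and Lemma~\ref{l:K}(3) gives
$\Phi(\sigma)=\beta$.
\end{proof}

For Karoubian $\cE$, functors and balancings extend to the completions, so
\begin{equation}\label{e:universal}
\Fun(Z(X),\cE)\simeq\Bal_{Z(P\times I)}(Z(X'),\cE).
\end{equation}
Take $\cE=\Vect^{op}$ and apply Lemma~\ref{l:yoneda}. We find that
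\begin{equation}\label{e:presheaves}
\PSh(Z(X))\simeq\cZ_{Z(P\times I)}(Z(X'))
\quad\text{whenever $Z(X')$ is finite semisimple.}
\end{equation}
Here the forgetful functor to $Z(X')$ corresponds to restriction of presheaves.

\subsection{Semisimplicity and the main theorem}

\begin{proposition}\label{p:ss}
For every $n$-manifold $X$, the category $Z(X)$ is finite semisimple.
\end{proposition}
\begin{proof}
Suppose first that no component of $X$ is a closed surface. Then each component is
an interval, a circle, or the interior of a disk with bands attached. Let $P$
consist of a point on each circle, or of an arc across each band. Both $P\times I$
and $X'$ are disjoint unions of balls, so $Z(P\times I)$ and $Z(X')$ are Deligne
powers of $\cA$. In particular, the first is spherical fusion and the second is
finite semisimple.

Let $m$ have one point, colored by $\bigoplus_ii$, in each component of $X'$. Every
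object of $Z(X)$ is a retract of a sum of copies of $m$. Hence $Z(X)$ is the
category of finitely generated projective right modules over $E=\End_{Z(X)}(m)$,
and $\PSh(Z(X))$ is the category of finite-dimensional right $E$-modules.

The algebra $E$ is spanned by the morphisms $f\circ\kappa_{a,m}$. Write $\id_a$ as
a sum of morphisms that factor through simple objects. Lemma~\ref{l:K}(2) then
shows that finitely many simple $a$ suffice, so $E$ is finite-dimensional. A
surjection of presheaves on $Z(X)$ splits after restriction to the semisimple
category $Z(X')$. By \eqref{e:presheaves} and Lemma~\ref{l:maschke}, it splits.
Thus $E$ is semisimple, and $Z(X)$ is finite semisimple.

In general, let $X_0$ be $X$ with a point removed from each closed surface
component. A graph in a $3$-manifold can be isotoped off a line, so
$\hZ(X_0)\to\hZ(X)$ is full as well as essentially surjective. The algebra $E$ for
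$X$ is therefore a quotient of the one for $X_0$, and is again semisimple.
\end{proof}

\begin{theorem}[{\cite[Section 7]{KT}}]\label{t:main}
There is an equivalence
\[
Z(X)\simeq\cZ_{Z(P\times I)}(Z(X')),
\]
under which $\iota$ is left adjoint to the forgetful functor. If
$X'=X_1\sqcup X_2$ with $P\times(-1,0)\subset X_1$ and $P\times(0,1)\subset X_2$,
then also
\[
Z(X)\simeq Z(X_1)\boxtimes_{Z(P\times I)}Z(X_2).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{p:ss}, both $Z(X)$ and $Z(X')$ are finite semisimple. So
$Z(X)\simeq\PSh(Z(X))$, and \eqref{e:presheaves} gives the first equivalence. The
image of $y\in Z(X)$ represents $\Hom(\iota(-),y)$, which is the claimed
adjunction.

Finitely cocomplete categories are Karoubian, and every functor out of a
semisimple category is right exact. So in the second case, \eqref{e:universal} is
the universal property that defines the balanced tensor product, both among
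abelian categories and in $\Rex$.
\end{proof}

\begin{corollary}\label{c:fh}
For every $n$-manifold $X$, we have $Z(X)\simeq\int_X\cA$.
\end{corollary}
\begin{proof}
The symmetric monoidal functor $Z$ takes values in $\Rex$ by
Proposition~\ref{p:ss}, and its restriction to disks is $\cA$. By
Theorem~\ref{t:main}, it satisfies the hypothesis of Theorem~\ref{t:AF}.
\end{proof}

\section{Crane--Yetter theory for a modular category}\label{s:modular}

In this section, $n=2$ and $\cA$ is modular. In \cite[Section 9]{KT}, independence
of the genus is deduced from excision and the elliptic Drinfeld center. A remark
there, due to Guu, obtains the statement below from excision and the factorization
of the Drinfeld center of $\cA$. We argue directly, in the manner of Roberts
\cite{Ro}.

An \emph{$\omega$-loop} is a framed circle colored by $\cD^{-1}\sum_id_i\,i$. A
trivial $\omega$-loop evaluates to $1$. We use two standard properties.
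\begin{itemize}
\item \emph{Sliding} (see \cite[Corollary 3.5]{Ki}; the computation is that of
Lemma~\ref{l:slide}). An edge may be replaced by its band sum with a parallel copy
of an $\omega$-loop.
\item \emph{Killing} \cite[Corollary 3.1.11]{BK}. A $0$-framed $\omega$-loop
bounding a disk acts on the strands through that disk as the projection onto the
$\one$-isotypic part of their product. In particular, the result is a combination
of graphs that miss the disk.
\end{itemize}

\begin{theorem}
If $\Sigma$ is a compact connected surface with $b$ boundary circles, then
$Z(\Sigma)\simeq\cA^{\boxtimes b}$, where $\cA^{\boxtimes0}=\Vect$.
\end{theorem}
\begin{proof}
Let $b\ge1$. Place $\Sigma$ in the boundary of a standard handlebody in $\R^3$.
Let $c_1,\dots,c_r\subset\Sigma$ be disjoint curves: a meridian for each handle,
and curves parallel to all but one of the boundary circles. Framed by $\Sigma$,
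they form a $0$-framed unlink in $\R^3$. They cut $\Sigma$ into $b$ planar pieces,
each containing one circle of $\partial\Sigma$. In each piece, join that circle to
every other boundary circle of the piece by disjoint arcs. The complement $U$ of
the curves and arcs consists of $b$ disks, so $Z(U)\simeq\cA^{\boxtimes b}$.

For $m\in\hZ(U)$, let $e_m\in\End_{Z(\Sigma)}(m)$ be $\id_m$ together with an
$\omega$-loop on each $c_k\times0$. It commutes with the morphisms of $\hZ(U)$. It
is idempotent, because sliding one of two parallel $\omega$-loops over the other
makes it trivial. So $m\mapsto(m,e_m)$ defines a functor
$G\colon Z(U)\to Z(\Sigma)$. We show that $G$ is an equivalence.

\emph{$G$ is full.} Consider $e_{m'}\circ\Gamma\circ e_m$, with $\Gamma$ in general
position. Each cylinder $c_k\times\R$ contains two $\omega$-loops. Slide the upper
one over the lower one, along a vertical band in the cylinder that misses
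$\Gamma$. It becomes a $0$-framed loop bounding a disk that contains all the
intersections of $\Gamma$ with the cylinder. By killing, we may discard this loop
and assume that $\Gamma$ misses the cylinder. The remaining loop can now be moved
to any height. Suppose an edge crosses $\alpha\times\R$, where $\alpha$ is an arc
ending on $c_k$. Bring the loop to the height of the crossing, and slide the edge
over it along $\alpha$. This removes the crossing and creates no others. After
finitely many slides, $\Gamma$ lies in $U\times\R$.

\emph{$G$ is faithful.} It suffices to show that $e_m\ne0$ when $m$ has one point
with a simple color in each disk. Put these points near $\partial\Sigma$, thicken
$\Sigma$ in $\R^3$, and close each strand around the edge of $\Sigma$ into a small
unknot. Evaluation in $\R^3$ gives a linear functional on $\End(m)$. Its value on
$e_m$ is the product of the dimensions of the colors, which is nonzero.

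\emph{Every object is a retract of an object in the image.} Add to $e_m$ a small
$\omega$-colored meridian around each of its loops. By killing, the result is
$\cD^{-r}\id_m$. On the other hand, slicing just above and below height $0$ writes
it as a combination of morphisms $u\circ e_{m'}\circ v$, where $m'$ is $m$ with two
more points for each meridian. So $m$ is a retract of a sum of objects $G(m')$.
Since $Z(U)$ is Karoubian, this completes the case $b\ge1$.

Finally, let $\Sigma$ be closed, and let $\Sigma_0$ be $\Sigma$ minus a disk. As
$\hZ(\Sigma_0)\to\hZ(\Sigma)$ is full and essentially surjective, the composite
$G\colon\cA\simeq Z(\Sigma_0)\to Z(\Sigma)$ is full, and every object is a retract
of an object in its image. Evaluation in $\R^3$ shows that $G(\one)\ne0$. An
$\omega$-loop parallel to $\partial\Sigma_0$ is trivial in $\Sigma$, so it can be
added to $e_m$ without changing it. Removing its crossings with the arcs by slides,
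as above, turns it into a loop in the disk $U$ that encircles $m$. By killing,
$G(i)=0$ for every simple $i\ne\one$. Hence $Z(\Sigma)\simeq\Vect$.
\end{proof}

\section{Appendix: the sliding identity}

For completeness, we prove the standard identity used in Lemma~\ref{l:maschke}.
Let $\cC$ be spherical fusion and let $\cM$ be a left $\cC$-module category. The
partial trace of $h\colon az\to aw$ is
$\tr_a(h)=(\ev_{a^*}w)\circ(a^*h)\circ(\coev_az)$.

\begin{lemma}\label{l:slide}
If $f_a\colon az\to aw$ is natural in $a\in\cC$, then for every $b\in\cC$,
\[
\sum_id_i\tr_i(f_{ib})=\sum_jd_j\;b\tr_j(f_j)\colon bz\to bw.
\]
\end{lemma}
\begin{proof}
For each $i,j$, choose bases $u_\alpha$ of $\Hom(ib,j)$ and $v_\alpha$ of
$\Hom(j,ib)$ with $\Tr(u_\alpha\circ v_\beta)=\delta_{\alpha\beta}$. Bending the
legs $i$ and $j$ gives bases $u'_\alpha$ of $\Hom(bj^*,i^*)$ and $v'_\alpha$ of
$\Hom(i^*,bj^*)$. These are dual in the same sense, because both pairings evaluate
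the same theta graph on the sphere. By semisimplicity,
\[
\sum_{j,\alpha}d_j\,v_\alpha\circ u_\alpha=\id_{ib},\qquad
\sum_{i,\alpha}d_i\,v'_\alpha\circ u'_\alpha=\id_{bj^*}.
\]
By the definition of bending,
\[
\tr_i\bigl((v_\alpha w)\circ f_j\circ(u_\alpha z)\bigr)
=(b\,\ev_{j^*}w)\circ\bigl((v'_\alpha\circ u'_\alpha)f_j\bigr)\circ(b\,\coev_jz).
\]
Multiply by $d_id_j$ and sum over $i,j,\alpha$. By naturality of $f$ and the first
identity, the left side becomes $\sum_id_i\tr_i(f_{ib})$. By the second identity,
the right side becomes $\sum_jd_j\,b\tr_j(f_j)$.
\end{proof}

\begin{thebibliography}{AGH}

\bibitem[AGH]{AGH} M.~Ara\'ujo, J.-C.~Guu and S.~Hudson,
\emph{Skein construction of balanced tensor products}, arXiv:2501.05747.

\bibitem[AF]{AF} D.~Ayala and J.~Francis,
\emph{Factorization homology of topological manifolds},
J. Topol. \textbf{8} (2015), 1045--1084.

\bibitem[BK]{BK} B.~Bakalov and A.~Kirillov, Jr.,
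\emph{Lectures on tensor categories and modular functors},
Amer. Math. Soc., 2001.

\bibitem[BBJ]{BBJ} D.~Ben-Zvi, A.~Brochier and D.~Jordan,
\emph{Integrating quantum groups over surfaces},
J. Topol. \textbf{11} (2018), 874--917.

\bibitem[BH]{BH} J.~Brown and B.~Ha\"ioun,
\emph{Skein categories in non-semisimple settings}, arXiv:2406.08956.

\bibitem[Co]{Co} J.~Cooke,
\emph{Excision of skein categories and factorisation homology}, arXiv:1910.02630.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik,
\emph{On fusion categories}, Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem[Ha]{Ha} L.~Hardiman,
\emph{A graphical approach to the Drinfeld centre}, arXiv:1911.07271.

\bibitem[Ki]{Ki} A.~Kirillov, Jr.,
\emph{String-net model of Turaev--Viro invariants}, arXiv:1106.6033.

\bibitem[KT]{KT} A.~Kirillov, Jr. and Y.~H.~Tham,
\emph{Factorization homology and 4D TQFT},
Quantum Topol. \textbf{13} (2022), 1--54; arXiv:2002.08571.

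\bibitem[Mu]{Mu} M.~M\"uger,
\emph{From subfactors to categories and topology II},
J. Pure Appl. Algebra \textbf{180} (2003), 159--219.

\bibitem[MW]{MW} L.~M\"uller and L.~Woike,
\emph{Admissible skein modules and ansular functors: a comparison},
Ann. Fac. Sci. Toulouse Math. \textbf{35} (2026), 517--542.

\bibitem[PS]{PS} J.~Palis and S.~Smale,
\emph{Structural stability theorems},
Proc. Sympos. Pure Math. \textbf{14} (1970), 223--231.

\bibitem[RT]{RT} N.~Reshetikhin and V.~Turaev,
\emph{Ribbon graphs and their invariants derived from quantum groups},
Comm. Math. Phys. \textbf{127} (1990), 1--26.

\bibitem[Ro]{Ro} J.~Roberts,
\emph{Skein theory and Turaev--Viro invariants},
Topology \textbf{34} (1995), 771--787.

\bibitem[RST]{RST} I.~Runkel, C.~Schweigert and Y.~H.~Tham,
\emph{Excision for spaces of admissible skeins}, arXiv:2407.09302.

\bibitem[Wa]{Wa} K.~Walker, \emph{TQFTs}, unpublished notes, 2006.

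\end{thebibliography}

\end{document}
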